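\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\def\bP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\ev{\mathrm{ev}}
\def\Hom{\mathrm{Hom}}
\def\Gr{\mathrm{Gr}}

\title{Rational curves through general points on Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the rational curves on a smooth Fano threefold which pass through as many general points as their degree allows. Under a mild assumption on lines, and for curve classes outside finitely many hyperplanes, we show that these curves form an irreducible family when they move and that their Galois group is the full symmetric group when they are finite in number.
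\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex Fano threefold. Very free rational curves of anticanonical degree $d$ on $X$ move in dimension $d$, and passing through a point imposes two conditions on them. For general prime Fano threefolds of most genera, Lehmann and Tanimoto \cite{LT} proved that this family is irreducible and remains so after one general point is imposed. They also showed that the Gromov--Witten invariant with $d/2$ point insertions counts actual curves. In this paper we treat every number of points up to the maximum. For the threefolds of \cite{LT} the answer is as follows.

\begin{theo}\label{theo: prime}
Let $X$ be a general Fano threefold of Picard rank $1$ and index $1$ with $-K_X$ very ample and $4\leq (-K_X)^3\leq 18$, and let $d\geq 26$.
\begin{enumerate}
\item If $2j<d$, the very free rational curves of degree $d$ through $j$ general points form an irreducible family of dimension $d-2j$.
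\item If $d=2k$, the monodromy group of the rational curves of degree $d$ through $k$ general points is the full symmetric group.
\end{enumerate}
The same holds for every smooth cubic threefold and every even $d\geq 26$.
\end{theo}

In (2) the threefold is fixed and only the points move. The monodromy group is the Galois group of the enumerative problem in the sense of Harris \cite{Harris}.

Our main theorem applies in any Picard rank. We say that $X$ has \emph{ordinary lines} if the general member $f$ of each component of the space of rational curves of anticanonical degree $1$ satisfies $f^*T_X\cong\cO(2)\oplus\cO\oplus\cO(-1)$. This is vacuous in index at least $2$. It holds for general threefolds of Picard rank $1$ and index $1$ with $-K_X$ very ample \cite[Theorem 4.2.7]{IP}.

\begin{theo}\label{theo: main}
Let $X$ be a smooth Fano threefold with ordinary lines. There is a finite union $\cH\subset N_1(X)_{\mathbb R}$ of affine hyperplanes with the following property. Let $\beta\notin\cH$ be a class of anticanonical degree $d$, set $k=\lfloor d/2\rfloor$, and suppose that there is a very free rational curve of class $\beta$ through $k$ general points.
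\begin{enumerate}
\item If $2j<d$, the very free rational curves of class $\beta$ through $j$ general points form an irreducible family of dimension $d-2j$.
\item If $d=2k$, the monodromy group of the rational curves of class $\beta$ through $k$ general points is the full symmetric group.
\end{enumerate}
In particular, if $X$ has Picard rank $1$ then (1) and (2) hold for all but finitely many effective classes $\beta$.
\end{theo}

The cases $j=0,1$ of (1) are the content of Geometric Manin's Conjecture. After \cite{LT} they were established for all smooth Fano threefolds by Beheshti--Lehmann--Riedl--Tanimoto \cite{BLRT} and Burke--Jovinelly \cite{BJ}, and we use their work. Curves through a small number of points have also been studied on particular del Pezzo varieties \cite{FGP,Krishna}. In Theorem \ref{theo: main} the number of points grows with the degree, and it is as large as the dimension count permits.

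The proofs of Geometric Manin's Conjecture proceed by induction, breaking curves into smaller ones. With $d/2$ points imposed there is no room left to break a curve. We study instead the branching of the evaluation map to $X^k$. Call a prime divisor in $X^k$ \emph{mixed} if it dominates each factor $X$.

\begin{theo}[Simple branching]\label{theo: branching}
In the situation of Theorem \ref{theo: main}, let $Z\to X^k$ be the finite part of the Stein factorization of the $k$-point evaluation map, and let $B\subset X^k$ be a mixed divisor over which $Z$ is ramified. Then $d$ is even, the local monodromy around $B$ is a transposition, and $B$ dominates every product of $k-1$ factors.
\end{theo}

Ramification can come from irreducible curves with unbalanced normal bundle or from reducible curves. An unbalanced curve carries a distinguished field of tangent planes, and the key question is whether these planes rotate as the curve moves. In Section \ref{sec: unbalanced} we show that if they do not, then the curves lie on surfaces ruled by conics or cubics. The classification of $a$-covers then forces their class onto one of finitely many hyperplanes. In Sections \ref{sec: reducible} and \ref{sec: irreducible} we use the rotation to exclude ramification along the boundary and to show that the remaining ramification is simple.

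The idea of attaching surfaces to unbalanced curves is due to Shen \cite{Shen}, who used it for entire components of the moduli space. We need it for divisors in the moduli space, and also when the degrees of the two normal summands differ by one. We differentiate subbundles as in the Grauert--M\"ulich theorem \cite{GM}; see \cite{LR} for its use with free curves. The way we recover a curve from the branch divisor is analogous to the use of tangential contact loci in \cite{CC}.

Theorem \ref{theo: main} also determines how curves defined over a large finite field are distributed among tuples of points.

\begin{coro}\label{coro: finitefields}
In the situation of Theorem \ref{theo: main}(2), let $N$ be the number of curves through $k$ general points, and spread out $X$ and $\beta$ over a suitable finitely generated ring. For any specialization to $\mathbb F_q$, the proportion of tuples in $X(\mathbb F_q)^k$ lying on exactly $r$ rational curves of class $\beta$ defined over $\mathbb F_q$ is
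\[
\frac{1}{r!}\sum_{i=0}^{N-r}\frac{(-1)^i}{i!}+O_{X,\beta}(q^{-1/2}) \qquad (0\leq r\leq N).
\]
\end{coro}

These results have three limitations. We do not determine the monodromy in small degree or on $\cH$, and we make $\cH$ explicit only in Theorem \ref{theo: prime}. The assumption on lines excludes, for example, quartics containing a cone and threefolds containing a plane with normal bundle $\cO(-2)$. Finally, Corollary \ref{coro: finitefields} concerns large $q$ with $\beta$ fixed, so it does not give Manin's Conjecture over a fixed field $\mathbb F_q(t)$.

\section{Preliminaries}

We work over $\mathbb C$. Throughout, $X$ is a smooth Fano threefold, $H=-K_X$, and degree means $H$-degree. We identify a rational curve $C$ with its normalization $f:\bP^1\to X$ and write $N_C$ or $N$ for its normal sheaf. Lines, conics and cubics are rational curves of degree $1$, $2$ and $3$. The bundle $\bP(T_X)$ parametrizes tangent directions.

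We use the following standard facts about curves on a smooth projective threefold; see \cite[II.3]{Kollar}. The space of free curves of anticanonical degree $e$ is smooth of dimension $e$, and its universal family is smooth over the threefold. The non-free curves of bounded degree lie in a proper closed subset. A general member of a component of free curves avoids a given subset of codimension $2$ and meets a given reduced divisor transversally. It is also an immersion, because at a general point of a family of distinct curves no nonzero tangent vector is a torsion section of $N$.

By \cite[Theorem 1.1]{BJ} the very free curves of a class $\beta$, if there are any, form an irreducible space $M$. Let $M^{(j)}$ be the normalization of the corresponding component of $\overline M_{0,j}(X,\beta)$, with evaluation map $\ev_j:M^{(j)}\to X^j$. Suppose that a stable map $g$ is an immersion, birational onto its image, with $H^1(g^*T_X)=0$. If $P$ is its divisor of marked points, then
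\begin{equation}\label{eq: coker}
\mathrm{coker}(d\,\ev_j)=H^1(N_g(-P)).
\end{equation}

\begin{lemm}\label{lemm: kernel}
Let $E$ be a globally generated bundle on $\bP^1$ and let $V\subset H^0(E)$ have codimension $c\leq 1$. Every summand of $\ker(V\otimes\cO\to E)$ has degree $-1$ or $-1-c$.
\end{lemm}

\begin{proof}
For $c=0$ the kernel is $\cO(-1)^{\oplus r}$. For $c=1$ it is the kernel of a map $\cO(-1)^{\oplus r}\to\cO$. Such a map is given by linear forms spanning a space of dimension at most $2$, and the claim follows.
\end{proof}

\section{$a$-covers and exceptional classes}\label{sec: covers}

Let $\mu:Y\to X$ be a dominant generically finite morphism from a smooth projective threefold, with ramification divisor $R=K_Y-\mu^*K_X$. If $\deg\mu\geq2$ and $R$ is not big, then $\mu$ is called an $a$-cover. The classification of $a$-covers gives the following.

\begin{theo}[{\cite[Section 5]{BLRT}}]\label{theo: acovers}
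If $\kappa(R)=0$ then $\mu$ is birational. If $\kappa(R)=1$ then the Iitaka fibration of $R$ is birational to a base change of a del Pezzo fibration $X\to\bP^1$.
\end{theo}

We single out finitely many \emph{special covers} $\mu:Y\to X$, each with a divisor class $A_Y$. We allow them to be birational.
\begin{itemize}
\item \emph{Type I.} For each component of the space of free conics, the tangent directions to its members form a threefold in $\bP(T_X)$. Let $Y$ be a resolution of its closure and let $\cF\subset\mu^*T_X$ be the tautological line bundle. Set $A_Y=2c_1(\cF)-\mu^*H$.
\item \emph{Type II.} Consider a component of the space of free cubics whose tangent directions at a general point $x$ form a finite union of lines in $\bP(T_xX)$. These lines are parametrized by a threefold in $\Gr(2,T_X)$. Let $Y$ be a resolution of its closure and let $\cG\subset\mu^*T_X$ be the tautological bundle of rank $2$. Set $A_Y=c_1(\mu^*T_X/\cG)$.
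\end{itemize}

\begin{lemm}\label{lemm: hyperplanes}
There is a finite union $\cH_0\subset N_1(X)_{\mathbb R}$ of affine hyperplanes which contains all classes of degree $0,1,\dots,20$, and also the class of every irreducible family of rational curves of degree $e$ satisfying the following conditions:
\begin{enumerate}
\item it has dimension at least $e-1$ and passes through at least $(e-3)/2$ general points;
\item its general member lifts to a curve $\widetilde C$ on a special cover with $|A_Y\cdot\widetilde C|\leq4$.
\end{enumerate}
\end{lemm}

\begin{proof}
Fix a special cover and such a family, of class $\alpha$ and degree $e\geq21$. It suffices to bound $|D\cdot\alpha|$ for a numerically nontrivial divisor $D$ depending only on the cover. The lifts pass through at least $(e-3)/2$ general points of $Y$. In particular they are free and move in dimension $-K_Y\cdot\widetilde C=e-R\cdot\widetilde C$. Thus $R\cdot\widetilde C\leq1$.

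Suppose that $\kappa(R)\geq2$. Then a subsystem of some $|mR|$ defines a dominant map $Y\dashrightarrow\bP^2$. The image of $\widetilde C$ has degree at most $m$ and contains at least $(e-3)/2$ general points, so $e$ is bounded.

Suppose that $\kappa(R)=1$, and let $D$ be a fiber of the del Pezzo fibration in Theorem \ref{theo: acovers}. Some $mR-\mu^*D$ is effective, so $0\leq D\cdot\alpha\leq m$.

Suppose that $\kappa(R)=0$. Then $\mu$ is birational, and every exceptional divisor has degree $0$ or $1$ on $\widetilde C$. Hence $D\cdot\alpha$ is bounded for $D=\mu_*A_Y$. In Type I, $D$ has degree $2$ on a general conic of the given family. In Type II, it has positive degree on a general very free curve. So $D$ is numerically nontrivial.
\end{proof}

\begin{defi}\label{defi: H}
Let $\cH$ be the union of $\cH_0$, its translates by the classes of rational curves of degree at most $5$, and the hyperplanes spanned by the facets of the nef cone of curves.
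\end{defi}

This is a finite union because the nef cone of curves of a Fano variety is polyhedral. If $\beta\notin\cH$ is the class of a free curve, then $\beta$ has degree at least $21$ and is positive on every prime divisor.

The next lemma will dispose of the branch divisors that are not mixed. It is a Lefschetz property of the kind studied in \cite{KollarLef}.

\begin{lemm}\label{lemm: product}
Let $\beta\notin\cH$ be the class of a very free curve. Suppose that $\ev_j$ factors rationally through a finite cover $Z\to X^j$, where $Z$ is normal, irreducible, and unramified over all mixed divisors. Then $Z=X^j$.
\end{lemm}

\begin{proof}
We first recall why $\ev_1$ has irreducible general fiber. Let $Y\to X$ be a resolution of its Stein factorization. The curves of $M$ lift to $Y$, and a dimension count gives $R\cdot\widetilde C=0$. Since the lifts join two general points, $\kappa(R)=0$. So $Y\to X$ is birational by Theorem \ref{theo: acovers}.

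A prime divisor which is not mixed is pulled back from one factor. By purity, $Z$ is \'etale over $U^j$, where $U=X\setminus D$ for some reduced divisor $D$. The monodromy of $Z$ factors through $\Gamma^j$ for a finite quotient $\Gamma$ of $\pi_1(U)$.

Over a dense open subset of $M$, the preimage of $U$ in the universal curve is a topological fibration with fiber $C^\circ=f^{-1}(U)$. Its fundamental group surjects onto $\Gamma$ by the first paragraph. So the image of $\pi_1(C^\circ)$ in $\Gamma$ is normal. This image contains a meridian of each component of $D$, since $C$ meets each component transversally. As $X$ is simply connected, the image is all of $\Gamma$. Thus the pullback of $Z$ to $(C^\circ)^j$ is a connected \'etale cover. It has a rational section, so it has degree $1$.
\end{proof}

\section{Unbalanced normal bundles}\label{sec: unbalanced}

\begin{defi}
An \emph{unbalanced family} is a smooth irreducible locally closed subset $W$ of codimension $c\leq1$ in a component of the space of free curves, such that:
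\begin{enumerate}
\item its members are immersions with $N\cong\cO(l)\oplus\cO(q)$, where $c<l-q\leq3$;
\item writing $L=\cO(l)\subset N$ and $Q=N/L$, the map $T_wW\to H^0(Q)$ is surjective for all $w\in W$.
\end{enumerate}
\end{defi}

The members of $W$ have degree $e=l+q+2$. We shrink $W$ freely. Let $p:\cC\to W$ be the universal curve and $u:\cC\to X$ the evaluation map. The spaces
\[
\cD_w=T_wW\cap H^0(L)
\]
form a distribution $\cD$ of rank $l+1-c\geq q+2$ on $W$. For $q+1$ general points $z_i$ of a member, $\cD_w$ surjects onto $\bigoplus L_{z_i}$, and so $T_wW$ surjects onto $\bigoplus N_{z_i}$. Thus $W$ passes through $q+1\geq(e-3)/2$ general points.

Along a member of $W$ we have $\ker(du)=\ker(T_wW\otimes\cO\to N)$. Any subbundle $\cG\subset u^*T_X$ can be differentiated along the fibers of $u$, which gives a homomorphism
\begin{equation}\label{eq: derivative}
\ker(T_wW\otimes\cO\to N)\longrightarrow\Hom(\cG,f^*T_X/\cG).
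\end{equation}
Apply this to the \emph{distinguished plane} $\Pi\subset u^*T_X$, the preimage of $L$. Suppose that $s\in\cD_w$ vanishes at $z$. Near $z$ it is represented by a section of $\Pi$ vanishing at $z$, and the derivative of that section at $z$ lies in $\Pi_z$. So to first order the tangent line of the curve moves inside $\Pi_z$, and the image of $s$ under \eqref{eq: derivative} kills this line. We obtain the \emph{rotation map}
\[
\gamma:\cK=\ker(\cD_w\otimes\cO\to L)\longrightarrow\Hom(L,Q)\cong\cO(q-l).
\]
We write $\gamma=0$ if it vanishes for general $w$.

\subsection{Surfaces swept out by unbalanced curves}

\begin{lemm}\label{lemm: surfaces}
Suppose that $\gamma=0$. Then a general member $C$ of $W$ lies on a surface $S\subset X$ whose tangent plane at a general point of $C$ is $\Pi$. Let $\widetilde S$ be the minimal resolution of the normalization of $S$, and set $A=K_{\widetilde S}+H$.
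\begin{enumerate}
\item $C$ lifts to an immersed curve on $\widetilde S$ whose normal bundle has degree $\nu\geq l-c\geq q+1$.
\item The surfaces $S$ move in a family of dimension $q+1$, and their first order normal deformations form a subspace $V\subset H^0(\widetilde S,A)$ of dimension $q+1$.
\end{enumerate}
\end{lemm}

\begin{proof}
Locally on $\cC$ choose a covector field $\xi$ with kernel $\Pi$, and set $\omega=\xi\circ du$. This form vanishes on $\widetilde\cD=dp^{-1}(\cD)$. At a general point, $\widetilde\cD$ is spanned by a $p$-vertical vector, the subspace $\cK_z\subset\ker(du)$, and one more vector. The vertical vector lies in the kernel of $d\omega|_{\widetilde\cD}$, because the bracket of a vertical field with a lift of a field on $W$ is vertical. For $s\in\cK_z$ and $t\in\widetilde\cD$ we have
\[
d\omega(s,t)=(\partial_s\xi)(du(t)),
\]
which vanishes because $\gamma=0$. Hence $d\omega|_{\widetilde\cD}=0$. So the bracket of two sections of $\cD$ has zero image in $H^0(Q)$, which means that $\cD$ is integrable. If $\Lambda$ is a local leaf, then $u$ has generic rank $2$ on $p^{-1}(\Lambda)$.

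Now consider the members of $W$ through $q+1$ general points of $C$. They form an algebraic family of dimension $l-c-q\geq1$. This family is tangent to $\cD$, since a section of $Q$ with $q+1$ zeros vanishes. So it sweeps out an algebraic surface $S$. By analytic continuation $S$ contains $u(p^{-1}\Lambda)$, and in particular $S$ depends only on $\Lambda$. We get a dominant rational map $W\dashrightarrow T\subset\mathrm{Hilb}(X)$. Its general fibers have tangent space exactly $\cD_w$, because deformations of $C$ inside $S$ are sections of $L$. Thus the fibers have dimension $l+1-c$, which proves (1). Moreover $T_{[S]}T\cong H^0(Q)$.

Resolve the universal surface over $T$, and let $\phi:S'\to X$ be a general fiber. Wedging a first order deformation of $\phi$ with $\wedge^2d\phi$ gives a map
\[
T_{[S]}T\to H^0(S',K_{S'}+H)=H^0(\widetilde S,A).
\]
At a general point of $C$ this recovers the corresponding section of $Q$. So the map is injective, which proves (2).
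\end{proof}

\begin{lemm}\label{lemm: ruling}
In Lemma \ref{lemm: surfaces}, suppose that $q\geq8$. Then $\widetilde S$ has a ruling $\widetilde S\to\bP^1$, determined by $|A|$, of which $C$ is a section. Its general fiber $F$ is a conic or a cubic. In the second case the curves $F$, as $S$ varies, fill out a component of the space of free cubics, and $N_F\cong\cO(1)\oplus\cO$.
\end{lemm}

\begin{proof}
The curve $C$ is nef on $\widetilde S$, with
\[
C^2\geq\nu\geq q+1,\qquad K_{\widetilde S}\cdot C=-\nu-2,\qquad A\cdot C=l+q-\nu\leq q+1.
\]
The divisor $A$ is effective. A curve on which it is negative would be a $(-1)$-curve of $H$-degree $0$, and there is no such curve on the minimal resolution. So $A$ is nef. On the other hand $(K_{\widetilde S}+A)\cdot C<0$, so $K_{\widetilde S}+A$ is not pseudo-effective.

Run the $(K_{\widetilde S}+A)$-MMP. It contracts only $(-1)$-curves of $A$-degree $0$, and it ends with a Mori fiber space. This is not $\bP^2$, since there $A$ would have degree at most $2$, whereas $h^0(A)\geq q+1>6$. So it is a $\bP^1$-bundle with $A\cdot F\in\{0,1\}$, and $H\cdot F=A\cdot F+2$. Since $C^2>0$ we have $m=C\cdot F\geq1$, so the base is $\bP^1$.

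If $A\cdot F=0$, then $A\sim aF$ with $a\geq q$. So $mq\leq q+1$ and $m=1$.

Suppose that $A\cdot F=1$. Then $|A|$ maps $\widetilde S$ onto a rational normal scroll of degree $A^2=h^0(A)-2\geq q-1$, which has a unique ruling. The class $C-mA$ is orthogonal to $F$, so the Hodge index theorem gives
\[
(q+1)+m^2A^2\leq 2m(q+1).
\]
For $q\geq8$ this forces $m=1$, and then $A^2\leq q+1$.

We claim that $V$ surjects onto $H^0(F,A|_F)\cong\mathbb C^2$. If not, ratios of sections in $V$ are constant on fibers, so $A\sim qF+G$ with $G$ effective. Then $G\cdot F=1$, so $G$ contains a section $G_0$. Since $A$ and $C$ are nef,
\[
K_{\widetilde S}\cdot G_0\leq A\cdot G_0\leq A^2-q\leq1,\qquad C\cdot G_0\leq A\cdot C-q\leq1.
\]
Adjunction gives $G_0^2\geq-3$. As $C-G_0$ is orthogonal to $F$, we get $C^2\leq2C\cdot G_0-G_0^2\leq5$. This contradiction proves the claim.

So $F$ has two first order deformations that are independent modulo $T_S$, and a third inside $S$. The curves $F$ therefore cover $X$ and fill out a component of free cubics. The general one is immersed, and its normal bundle is globally generated of degree $1$.
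\end{proof}

\subsection{Rotation of the distinguished plane}

\begin{theo}\label{theo: rotation}
If the class of an unbalanced family $W$ is not in $\cH_0$, then $\gamma\neq0$.
\end{theo}

\begin{proof}
Suppose that $\gamma=0$. Since $e\geq21$ we have $q\geq8$, so Lemma \ref{lemm: ruling} applies. The family $W$ satisfies condition (1) of Lemma \ref{lemm: hyperplanes}. We obtain a contradiction by verifying condition (2).

Let $\cF\subset f^*T_X$ be the saturated line bundle tangent to the ruling along $C$. Since $C$ is a section, $\deg\cF\geq\nu$. Since $\cF$ maps nontrivially to $L$, $\deg\cF\leq l$.

If the ruling is by conics, then $\cF$ lifts $C$ to a special cover of Type I. We have $A_Y\cdot\widetilde C=2\deg\cF-e$, which lies between $l-q-4$ and $l-q-2$. So condition (2) holds.

Suppose that the ruling is by cubics. Then $\cF$ maps $\cC$ dominantly to the variety $\Theta\subset\bP(T_X)$ of tangent directions to a component of free cubics. Since $N_F\cong\cO(1)\oplus\cO$, we have $\dim\Theta=4$. Write
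\[
f^*T_X\cong\cO(a_1)\oplus\cO(a_2)\oplus\cO(a_3),\qquad a_1\geq a_2\geq a_3\geq0.
\]
We know that $a_1\geq\nu\geq9$ and $a_1+a_2+a_3=e\leq2\nu+2$. If $a_i-a_{i+1}\geq3$, then by Lemma \ref{lemm: kernel} the map \eqref{eq: derivative} vanishes for the sum of the first $i$ summands. In that case the corresponding map $\cC\to\Gr(i,T_X)$ has $3$-dimensional image.

If $a_1-a_2\geq3$, then $a_2<\nu$, so $\cF=\cO(a_1)$. This would give $\dim\Theta=3$. Hence $a_2\geq\nu-2$, and consequently $a_3\leq4$ and $a_2-a_3\geq3$. The plane $\cG=\cO(a_1)\oplus\cO(a_2)$ therefore takes finitely many values at a general point of $X$, and it contains $\cF$. The lines $\bP(\cG)$ sweep out an irreducible fourfold containing $\Theta$, and so they sweep out $\Theta$. Thus $\cG$ lifts $C$ to a special cover of Type II, with $A_Y\cdot\widetilde C=a_3\leq4$.
\end{proof}

\section{Reducible curves}\label{sec: reducible}

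In Sections \ref{sec: reducible}--\ref{sec: monodromy} we assume that $X$ has ordinary lines, that $\beta\notin\cH$ has degree $d$, and that $\ev=\ev_k$ is dominant for $k=\lfloor d/2\rfloor$. Let $M^{(k)}\to Z\to X^k$ be its Stein factorization.

Let $\Delta\subset M^{(k)}$ be a prime divisor dominating a mixed divisor. For a general stable map in $\Delta$ the images $x_1,\dots,x_k$ of the markings are distinct, and each is a general point of $X$. So they lie only on free curves in the image. Let $C_1,\dots,C_r$ be the distinct free curves in the image. We call $\Delta$ \emph{visible} if the data $(C_1,\dots,C_r;x_1,\dots,x_k)$ vary in a family of dimension $\dim\Delta=d+k-1$.

\begin{lemm}\label{lemm: visible}
Every prime divisor $E\subset Z$ lying over a mixed divisor is dominated by a visible divisor.
\end{lemm}

\begin{proof}
If $d=2k$ then $\dim\Delta=3k-1$, so any divisor dominating $E$ is visible.

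Let $d=2k+1$. The images of the stable maps sweep out an irreducible closed set $\Sigma\subset Z\times X$ whose general fiber over $Z$ is a surface. So every component of every fiber $\Sigma_y$ has dimension at least $2$. For general $y\in E$, the component through $x_1$ is not contained in the union of the non-free curves of degree at most $d$. Hence infinitely many free curves occur in the stable maps over $y$. The fiber of $M^{(k)}$ over $y$ has pure dimension $1$, so the free curves vary along one of its components. As $y$ varies, these components sweep out a visible divisor.
\end{proof}

\begin{lemm}\label{lemm: shape}
A general stable map $g$ in a visible divisor is birational onto its image and satisfies $H^1(g^*T_X)=0$. It is either an irreducible free curve or a union $C_1\cup C_2$ of two curves with $\deg C_1\geq\deg C_2$. In the second case $C_1$ is general in a component of free curves, and $C_2$ is either general in a component of free curves or a line with normal bundle $\cO\oplus\cO(-1)$.
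\end{lemm}

\begin{proof}
The data in the definition of visibility have at most $\sum\deg C_i+k$ moduli, so $\sum\deg C_i\geq d-1$. Free curves have degree at least $2$. Thus each $C_i$ is covered once, and the rest of the image is at most a line.

Suppose that there is no line. Then $g^*T_X$ is globally generated, and the locus of maps with $\delta$ nodes has codimension $\delta$. So $g$ has at most one node. No component is contracted, since the $x_i$ are distinct. If there are two components, each is general because universal families of free curves are smooth over $X$.

Suppose that there is a line. Then $\sum\deg C_i=d-1$, so the $C_i$ are independent general members of their components, with general markings. Since $X$ has ordinary lines, the lines form a $1$-dimensional family. The curve $C_1$ meets only finitely many of them, and these have normal bundle $\cO\oplus\cO(-1)$. A second general free curve would miss $C_1$ and all these lines. By connectedness $r=1$. The $x_i$ are distinct and lie off the line, so again no component is contracted.
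\end{proof}

For the rest of the section let $g=C_1\cup C_2$ be general in a visible divisor $\Delta$. Denote its node by $o$. Let $P_i$ be the divisor of markings on $C_i$, and set $N_i'=N_{C_i}(-P_i)$. The moduli space is smooth at $g$, and $\Delta$ contains all small deformations of $g$ which keep the node. Since $\ev(\Delta)$ has codimension $1$, applying \eqref{eq: coker} to the two components gives
\begin{equation}\label{eq: numerics}
h^1(N_1')+h^1(N_2')\leq1,\qquad \chi(N_1')+\chi(N_2')=d-2k\in\{0,1\}.
\end{equation}
So all summands of $N_i'$ have degree between $-2$ and $1$. In particular the degrees of the two summands of $N_{C_i}$ differ by at most $3$, and $C_i$ is very free if $\deg C_i\geq6$. The tangent direction of a very free curve at $o$ can be moved freely while $o$ stays fixed. This applies to $C_1$, so the two tangent directions at $o$ are distinct and $g$ is an immersion.

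\begin{lemm}\label{lemm: transverse}
If the two summands of $N_{C_i}$ have different degrees, then the other component is not tangent at $o$ to the distinguished plane of $C_i$.
\end{lemm}

\begin{proof}
This is clear if the other component is very free. So we may assume that $i=1$ and $\deg C_2\leq5$. Then $C_1$ is general in an unbalanced family with $c=0$, and its class is not in $\cH_0$. By Theorem \ref{theo: rotation} the map $\gamma:\cO(-1)^{\oplus l}\to\cO(q-l)$ is nonzero. This forces $l-q=1$, and then $\gamma$ is surjective at every point, including $o$. So some deformation of $C_1$ fixing $o$ rotates the distinguished plane about $T_oC_1$ to first order. The plane therefore cannot always contain $T_oC_2$.
\end{proof}

\begin{prop}\label{prop: boundary}
The map $\ev$ is smooth at $g$.
\end{prop}

\begin{proof}
We must show that $H^1(N_g(-P))=0$. By \cite[Lemma 2.6]{GHS}, $N_g|_{C_i}$ is the sheaf of normal fields on $C_i$ with at most a simple pole at $o$ in the direction of the other component. Taking the polar part on either component defines the same $1$-dimensional quotient $N_g|_o\to T^1$. By Lemma \ref{lemm: transverse}, the bundle $\widetilde N_i=N_g(-P)|_{C_i}$ is obtained from $N_i'$ by raising the smallest degree by one. In particular $H^1(\widetilde N_i)=0$, and
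\[
H^1(N_g(-P))=\mathrm{coker}\big(H^0(\widetilde N_1)\oplus H^0(\widetilde N_2)\to N_g|_o\big).
\]

Suppose first that $h^0(N_i')>0$ for some $i$. If $h^1(N_i')=0$, then $\widetilde N_i$ is globally generated and we are done. If $h^1(N_i')=1$, then the larger summand of $N_i'$ is globally generated, and by Lemma \ref{lemm: transverse} it spans the kernel of $N_g|_o\to T^1$. For the other component we have $H^1(N_{3-i}')=0$, so $H^0(\widetilde N_{3-i})$ surjects onto $T^1$. We are again done.

By \eqref{eq: numerics}, the remaining case is $N_1'\cong N_2'\cong\cO(-1)^{\oplus2}$. Thus $N_{C_i}\cong\mathbb C^2\otimes\cO(k_i-1)$, where $k_i=\deg P_i\geq 1$ and $k_1\geq3$. Call a line subbundle of $N_{C_i}$ \emph{constant} if it comes from a line in $\mathbb C^2$. Assume for contradiction that $N_g(-P)$, which has Euler characteristic $0$, has a nonzero section $s$. By semicontinuity the same holds for all nearby members of $\Delta$.

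Fix $k_2-1$ general points of $C_2$. The deformations of $C_2$ through them are the leaves of an analytic foliation $\cF$ near $o$. We claim that $\cF$ spans a constant subbundle of $N_{C_1}$ near $o$.

Choose coordinates $x,y,z$ in which $C_1$ is the $x$-axis and the leaves are parallel to the $y$-axis. View $s$ as a homomorphism on the ideal $(z,xy)$, with $z\mapsto a$ and $xy\mapsto b$. Then
\[
s|_{C_1}=\frac bx\,\partial_y+a\,\partial_z,\qquad s|_{C_2}=\frac by\,\partial_x+a\,\partial_z.
\]
We have $b(o)\neq0$ because $H^0(N_i')=0$. Each restriction is a nonzero section of $N_i'(o)\cong\cO^{\oplus2}$, so it spans a constant subbundle. On $C_2$ the field $\partial_x$ also spans a constant subbundle, since it comes from a deformation fixing $k_2-1$ points. These two subbundles agree at $o$, so they coincide. Hence $a(o)=0$. The constant subbundle spanned by $s|_{C_1}$ is then generated by $b\,\partial_y+O(x^2)$, so it agrees with $\cF$ to first order at $o$. The same argument applies to the union of $C_1$ with any nearby leaf. Thus the local map from $C_1$ to $\bP(\mathbb C^2)$ defined by $\cF$ has zero derivative. This proves the claim, for $C_1$ and for all its small deformations.

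\emph{Case $k_2\geq2$.} Move one of the fixed points along $C_2$ to get a second foliation $\cF'$, with $\cF'_o=\cF_o$. By the claim, $\cF$ and $\cF'$ span the same normal subbundle along every small deformation $C_1'$ of $C_1$ through $o$. So at a nearby point $o'\neq o$ of $C_1'$, the directions $\cF_{o'}$, $\cF'_{o'}$ and $T_{o'}C_1'$ are coplanar. Since $k_1\geq3$, the last direction can be moved freely with $o$ and $o'$ fixed. Hence $\cF_{o'}=\cF'_{o'}$. Such points $o'$ fill an open set, so $\cF=\cF'$. Then $C_2$ deforms with $k_2$ points fixed, contradicting $H^0(N_2')=0$.

\emph{Case $k_2=1$.} Now $\cF$ is a local branch of the tangent directions to a family of conics. By the claim, the planes spanned by $T_{C_1}$ and $\cF$ extend to an algebraic plane field along all of $C_1$. At a general point the tangent direction of $C_1$ is general, so this plane contains exactly one of the finitely many conic directions. Hence $C_1$ lifts to a special cover of Type I. The tangent directions of $C_1$ avoid any given subset of codimension $2$ in $\bP(T_X)$, because the universal family of very free immersions is smooth over $\bP(T_X)$. So the tautological bundle is nowhere tangent to $C_1$, and it maps isomorphically onto a constant subbundle $\cO(k_1-1)$. Thus $A_Y\cdot\widetilde C_1=-2$. Lemma \ref{lemm: hyperplanes} gives $\beta-[C_2]\in\cH_0$, contradicting $\beta\notin\cH$.
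\end{proof}

\section{Simple branching}\label{sec: irreducible}

\begin{proof}[Proof of Theorem \ref{theo: branching}]
Let $E\subset Z$ be a ramified prime divisor over $B$, and let $\Delta$ be a visible divisor dominating $E$. Then $\ev^*B$ is nonreduced along $\Delta$, so $\ev$ is not smooth along $\Delta$. By Lemma \ref{lemm: shape} and Proposition \ref{prop: boundary}, a general member of $\Delta$ is an irreducible free curve $f$.

\emph{Step 1: the normal bundle.} A general member of $M$ is an immersion with $H^1(N(-k))=0$. At such a curve $\ev$ is smooth for every choice of distinct markings. Hence $\Delta$ is the closure of the preimage of a divisor $W\subset M$, and the markings $z_1,\dots,z_k$ are general.

Since $d\,\ev$ has rank $3k-1$ along $\Delta$, the bundle $\overline N=N/\text{torsion}$ satisfies $h^1(\overline N(-k))=1$. So its smaller summand is $\cO(k-2)$, and $f^*T_X$ is ample. The evaluation of $1$-jets is then smooth near $f$, so the maps which are not immersions have codimension at least $2$ there. Thus $f$ is an immersion, and
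\[
N\cong\cO(d-k)\oplus\cO(k-2).
\]
The image of $d\,\ev$ equals the image of the tangent space of $\Delta$, as both have dimension $3k-1$. Project these images to $\bigoplus Q_{z_i}$, into which $H^0(Q)$ injects. We see that $T_wW\to H^0(Q)$ is surjective. So, after shrinking, $W$ is an unbalanced family with $c=1$, and $\gamma\neq0$ by Theorem \ref{theo: rotation}.

If $d$ were odd, $\gamma$ would map $\cK$ to $\cO(-3)$ and would vanish by Lemma \ref{lemm: kernel}. Hence $d=2k$ and $N\cong\cO(k)\oplus\cO(k-2)$.

Let $(\xi_1,\dots,\xi_k)$ be the conormal vector of $B$ at $x=(f(z_1),\dots,f(z_k))$. It is the unique linear relation among the values of sections of $Q\cong\cO(k-2)$ at the $k$ points $z_i$. Therefore every $\xi_i$ is nonzero and
\begin{equation}\label{eq: conormal}
\ker\xi_i=\Pi_{z_i}.
\end{equation}
In particular $B$ dominates every product of $k-1$ factors.

\emph{Step 2: the ramification index is $2$.} Extend the $z_i$ to local sections of the universal curve $p$ over $M$. Up to a unit, the Jacobian of $\ev$ restricts to the determinant $\theta$ of $p_*N\to\bigoplus z_i^*N$. The cokernel of this map is $R^1p_*N(-P)\cong\cO_M/(\theta)$.

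Suppose that the ramification index is at least $3$. Then $\theta$ vanishes on the subscheme $2W$, so $R^1p_*N(-P)$ restricts to a line bundle on $2W$. By relative duality the surjection $N\to\cO(k-2)$ extends over $2W$, and so does the plane field $\Pi$. The Zariski tangent space of $2W$ is all of $H^0(N)$. Repeating the construction of $\gamma$ on $2W$, we extend $\gamma$ to a homomorphism
\[
\ker(H^0(L)\otimes\cO\to L)\cong\cO(-1)^{\oplus k}\longrightarrow\cO(-2).
\]
Any such homomorphism is zero, contradicting $\gamma\neq0$.

\emph{Step 3: a general point of $B$ has only one ramification point over it.} We show that $B$ determines the curve. At a general point $x\in B$ consider the subspace
\[
0\oplus\ker\xi_2\oplus\dots\oplus\ker\xi_k\subset T_xB.
\]
A vector in this subspace fixes $x_1$, so we can differentiate the plane $\ker\xi_1\subset T_{x_1}X$ along it. The derivative is a homomorphism $\ker\xi_1\to T_{x_1}X/\ker\xi_1$. Let $\lambda_x$ be the common kernel of these homomorphisms. It depends only on $B$.

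We compute $\lambda_x$ using the map $\Delta\to B$, which is \'etale at a general point. By \eqref{eq: conormal}, a vector in the subspace above lifts to a deformation $s\in T_wW$ with $s(z_1)=0$ and $s(z_i)\in L$ for all $i$. The image of $s$ in $H^0(Q)$ has $k$ zeros, so $s\in\cK_{z_1}$. Every element of $\cK_{z_1}$ arises in this way, and the corresponding derivative is $\gamma(s)$. Since $\gamma\neq0$ and $z_1$ is general, $\lambda_x$ is the tangent line to the curve at $x_1$.

Thus $z\mapsto(f(z),x_2,\dots,x_k)$ is the integral curve through $x$ of the line field $\lambda\oplus0\oplus\dots\oplus0$ on $B$. This determines the rational curve, and it determines the markings because the $x_i$ are smooth points of the image. The argument applies to every ramified divisor over $B$. So exactly one ramification point lies over a general $x\in B$. By Step 2 the local monodromy is a transposition.
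\end{proof}

\section{Monodromy and irreducibility}\label{sec: monodromy}

\begin{proof}[Proof of Theorem \ref{theo: main}]
Take $\cH$ as in Definition \ref{defi: H}.

We begin with (2), so $d=2k$. The monodromy group $G$ is transitive because $M^{(k)}$ is irreducible. Let $G_0$ be the normal subgroup generated by the local monodromies around mixed divisors. The orbits of $G_0$ define an intermediate cover of $Z\to X^k$ which is unramified over all mixed divisors. By Lemma \ref{lemm: product} this cover is trivial, so $G_0$ is transitive. By Theorem \ref{theo: branching} it is generated by transpositions. A transitive group generated by transpositions is the full symmetric group.

For (1) it suffices to treat the largest $j$ with $2j<d$. Indeed, if $\ev_j$ has irreducible general fiber, then so does $M^{(j)}\to X^{j-1}$, and hence so does $\ev_{j-1}$.

If $d=2k+1$, then $Z\to X^k$ is unramified over mixed divisors by Theorem \ref{theo: branching}. So $Z=X^k$ by Lemma \ref{lemm: product}.

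If $d=2k$, let $Z'\to X^{k-1}$ be the finite part of the Stein factorization of $\ev_{k-1}$. Then $Z'\times X$ is an intermediate cover of $Z\to X^k$. Its branch divisors do not dominate $X^{k-1}$, so by Theorem \ref{theo: branching} none of them is mixed. Lemma \ref{lemm: product} gives $Z'=X^{k-1}$.

In both cases the general fiber of the evaluation map is connected and normal, hence irreducible.

Finally, suppose that $X$ has Picard rank $1$. Then $\cH$ is a finite set. Every effective class of degree at least $4$ contains very free curves \cite[Theorem 1.1]{BJ}. By \cite[Theorem 1.4]{Shen}, the degrees of the two normal summands of a general very free curve differ by at most $1$, except for plane conics in $\bP^3$. By \eqref{eq: coker}, $\ev_k$ is therefore dominant for all but finitely many effective classes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro: finitefields}]
Over a dense open subset of $X^k$, the curves form a finite \'etale cover of degree $N$ whose associated $S_N$-torsor is geometrically irreducible. After localizing the base ring, the same is true of every specialization. The complement of the open set contains a proportion $O(q^{-1})$ of the $\mathbb F_q$-points. On the open set, Frobenius elements equidistribute in $S_N$ with error $O(q^{-1/2})$, by the Chebotarev theorem for varieties over finite fields. The curves defined over $\mathbb F_q$ are the fixed points of Frobenius. The stated main term is the proportion of permutations with exactly $r$ fixed points.
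\end{proof}

\section{Prime Fano threefolds}

It remains to make the exceptional set explicit for the threefolds of Theorem \ref{theo: prime}.

\begin{proof}[Proof of Theorem \ref{theo: prime}]
These threefolds have ordinary lines, and $\ev_k$ is dominant by the last paragraph of the proof of Theorem \ref{theo: main}. We show that no special cover is rationally connected. Then no family of degree $e\geq21$ satisfies the conditions of Lemma \ref{lemm: hyperplanes}, since its lifts would join two general points of $Y$. We may therefore take $\cH_0$ to consist of the degrees $0,\dots,20$, and $\cH$ contains no class of degree $d\geq26$.

A cover of Type I dominates the surface of conics, because a general conic is the integral curve of its tangent direction. This surface is not rationally connected. For a cubic threefold, and for index $1$ with $12\leq H^3\leq18$, it is irregular by \cite[Theorem 1.1.1]{KPS}. For $H^3\leq8$ its Abel--Jacobi map is nonconstant by \cite[Theorem 7.1 and Lemma 7.2]{LT}. For $H^3=10$ it contains only finitely many rational curves by \cite[Corollary 7.3]{DIM}.

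There are no covers of Type II. On a cubic threefold this is clear, as all anticanonical degrees are even. In index $1$, suppose that such a cover exists. The general cubics of the corresponding component form an unbalanced family with $(c,l,q)=(0,1,0)$. Their distinguished plane at $x$ is the tangent line to the curve of tangent directions in $\bP(T_xX)$. That curve is a union of lines, so $\gamma=0$. Lemma \ref{lemm: surfaces} gives a surface $S$ through a general point of $X$ and a big and nef curve $C$ on $\widetilde S$ with $(K_{\widetilde S}+H)\cdot C\leq0$. So the Fujita invariant satisfies $a(S,H)\geq1$. As $S$ is not swept out by lines, \cite[Section 5, in particular Theorem 5.1]{LT} shows that $a(S,H)=1$ and that $K_{\widetilde S}+H$ has positive Iitaka dimension. Such a divisor has positive intersection with a big and nef curve, a contradiction.
\end{proof}

\end{document}
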